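\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\p{\partial}
\def\al{\alpha}
\def\vro{\varrho}
\def\ep{\varepsilon}
\def\nm{\nabla_{\mu}}
\def\dv{\operatorname{div}}
\def\jt{\langle t\rangle}
\def\jx{\langle\xi\rangle}
\def\R{\mathbb{R}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\me{\mathcal{E}}
\def\md{\mathcal{D}}
\def\sE{\mathsf{E}}
\def\sD{\mathsf{D}}
\def\sR{\mathsf{R}}
\def\cf{\mathfrak{c}}
\def\bn{\mathbf{n}}
\def\les{\lesssim}

\begin{document}
\title{Nonlinear stability of a background magnetic field for the 3D compressible
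MHD equations with horizontal viscosity and no magnetic diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gao, Hu, Peng and Wu proved that a uniform horizontal magnetic field is stable in $H^m(\R^3)$, $m\ge3$, for the compressible magnetohydrodynamic (MHD) equations with horizontal viscosity and magnetic diffusion in one direction. We remove the magnetic diffusion. For initial states obtained from the equilibrium by a small, smooth and localized displacement, the solution is global, obeys the same dissipation estimate, and decays like $t^{-1}$ in $L^\infty$. The bounds are uniform in the vertical viscosity, so they also cover the isotropic viscous non-resistive system in $\R^3$. When the one-directional diffusion is kept, we need no structural condition, and we extend the theorem of Gao, Hu, Peng and Wu to $m\ge2$, to general pressure laws, and to data that are small in $H^2$ only.
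\end{abstract}

\tableofcontents

\section{Introduction}

In a perfectly conducting fluid the magnetic field lines are carried by the flow. A bent line can straighten only by setting the fluid in motion, and the energy released must be absorbed by viscosity. Whether this indirect relaxation keeps a uniform field stable is a basic question of magnetohydrodynamics. It becomes more delicate when the fluid is compressible, and when the shear viscosity acts only horizontally, as in eddy-viscosity models of layered flows.

We consider the following system in $\R^3$ for the density $\rho$, the velocity $u$ and the magnetic field $B$:
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&\p_t\rho+\dv(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)-\cL u+\nabla P(\rho)=B\cdot\nabla B-\tfrac12\nabla|B|^2,\\
&\p_tB+u\cdot\nabla B-\eta\,\p_1^2B=B\cdot\nabla u-B\dv u,\qquad \dv B=0,
\end{aligned}\right.
\end{equation}
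where
\[
\cL u=(\p_1^2+\p_2^2+\mu\p_3^2)u+\lambda\nabla\dv u,\qquad \mu\in[0,1],\quad\lambda>0,\quad\eta\ge0 .
\]
The pressure $P$ is smooth near $1$ and $\gamma:=P'(1)>0$. The case $\mu=0$ is horizontal viscosity, and $\mu=1$ is the usual isotropic viscosity. We write $\nabla_h=(\p_1,\p_2)$ and $\nm=(\p_1,\p_2,\sqrt\mu\,\p_3)$.

Around the steady state $(1,0,e_2)$ we introduce the perturbation and its total pressure,
\[
\vro=\rho-1,\qquad b=B-e_2,\qquad U=(\vro,u,b),\qquad q=P(\rho)-P(1)+b_2+\tfrac12|b|^2 .
\]
Then \eqref{mhd} becomes
\begin{equation}\label{eq}
\left\{\begin{aligned}
&\p_t\vro+\dv u=F_1,\\
&\p_tu-\cL u+\nabla q-\p_2b=F_2,\\
&\p_tb-\eta\p_1^2b+e_2\dv u-\p_2u=F_3,\\
&\dv b=0,\qquad U|_{t=0}=U_0=(\vro_0,u_0,b_0),
\end{aligned}\right.
\end{equation}
with $F_1=-\dv(\vro u)$, $F_3=-u\cdot\nabla b+b\cdot\nabla u-b\dv u$ and
\[
F_2=-u\cdot\nabla u+\frac1\rho\,b\cdot\nabla b-\frac\vro\rho\,(\cL u-\nabla q+\p_2b).
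\]
For $\mu=0$, $\lambda=\eta=1$, $P=\rho^3/3$ and $m\ge3$, Gao, Hu, Peng and Wu \cite[Theorem 1.1]{GHPW} showed that if $\|U_0\|_{H^m}\le\ep$ with $\ep$ small, then \eqref{eq} has a unique global solution and
\begin{equation}\label{source}
\|U(t)\|_{H^m}^2+\int_0^t\Big(\|(\nabla_hu,\dv u,\p_1b)\|_{H^m}^2+\|(\nabla_h\vro,\p_2b)\|_{H^{m-1}}^2\Big)ds\le C\ep^2 .
\end{equation}

Our main goal is to reach \eqref{source} with $\eta=0$. Mass and magnetic flux are then frozen into the fluid. We therefore consider the states produced by moving the particles of the equilibrium from $x-\phi_0(x)$ to $x$:
\begin{equation}\label{adm}
\rho_0=\det(I-\nabla\phi_0),\qquad B_0=\nabla(x_3-\phi_{0,3})\times\nabla(x_1-\phi_{0,1}).
\end{equation}

\begin{theo}\label{thm1}
Let $\eta=0$ and let $m\ge3$ be an integer. There are an integer $N=N(m)$ and constants $\ep_0,C>0$, independent of $\mu\in[0,1]$, with the following property. If $\phi_0,u_0:\R^3\to\R^3$ satisfy
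\[
\ep:=\|(\phi_0,u_0)\|_{W^{N+3,1}}\le\ep_0
\]
and $(\rho_0,B_0)$ is given by \eqref{adm}, then \eqref{eq} has a unique solution $U\in C([0,\infty);H^N)$, and
\begin{equation}\label{decay}
\begin{gathered}
\|U(t)\|_{H^m}\le C\ep(1+t)^{-1/2},\qquad \|\p_1U(t)\|_{H^m}\le C\ep(1+t)^{-3/4},\\
\|U(t)\|_{W^{m,\infty}}+\|(\nm u,\dv u,\p_2U,\nabla q)(t)\|_{H^m}\le C\ep(1+t)^{-1}.
\end{gathered}
\end{equation}
In particular, \eqref{source} holds.
\end{theo}

Our second result keeps the diffusion and contains \cite[Theorem 1.1]{GHPW} as a special case.

\begin{theo}\label{thm2}
Let $\eta>0$ and let $m\ge2$ be an integer. There are $\ep_0,C>0$, independent of $\mu\in[0,1]$, with the following property. If $U_0\in H^m$, $\dv b_0=0$ and $\|U_0\|_{H^2}\le\ep_0$, then \eqref{eq} has a solution $U\in L^\infty(0,\infty;H^m)\cap C([0,\infty);H^{m-1})$ such that, for $j=2$ and $j=m$,
\begin{equation}\label{est2}
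\|U(t)\|_{H^j}^2+\int_0^t\Big(\|(\nm u,\dv u,\p_1b)\|_{H^j}^2+\|(\nabla_h\vro,\p_2b,\nabla q)\|_{H^{j-1}}^2\Big)ds\le C\|U_0\|_{H^j}^2 .
\end{equation}
It is the only solution that satisfies \eqref{est2} with $j=2$.
\end{theo}

\begin{rema}
Global existence for the viscous non-resistive compressible system in $\R^3$ is listed as an open problem in \cite{GHPW,WZhai2}. Theorem \ref{thm1} settles it for small data of the form \eqref{adm}, even without vertical viscosity. It does not treat other data. It also asks for localization and much more smoothness than \cite{GHPW}: the proof takes $N=m+2568$, which we have not tried to reduce.
\end{rema}

\begin{rema}
At the linear level, \eqref{adm} is necessary for \eqref{source} when $\eta=0$. Indeed, for the linearized system with Schwartz data, $\psi=b-\vro e_2$ satisfies $\p_t\hat\psi=i\xi_2\hat u$ with $\hat u$ bounded. If $\hat\psi_0\neq0$ at a point of $\{\xi_2=0\}$, then $|\hat\psi|\ge c$ near that point for $t\le c/|\xi_2|$, and $\int_0^\infty\|\p_1\psi\|_{L^2}^2dt=\infty$. So \eqref{source} forces $\psi_0=\p_2\phi_0$ with $\phi_0$ Schwartz, and then $\dv b_0=0$ gives $\vro_0=-\dv\phi_0$. These two relations are the linearization of \eqref{adm}.
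\end{rema}

The proof of Theorem \ref{thm1} uses the displacement of the fluid as an unknown but stays in Eulerian coordinates, where the directions of viscosity are fixed. A quadratic correction of the displacement leads to a damped wave system whose forcing is integrable in time. This yields the linear rate $t^{-1}$ without loss, which is just enough to control the highest derivatives. Theorem \ref{thm2} rests on the dissipation of the full gradient $\nabla q$, which lets us eliminate the density in favor of $q$ and $b$.

Several earlier works are close to ours. For incompressible non-resistive flows with isotropic viscosity, stability was proved by Lin, Xu and Zhang \cite{LXZ} and by Xu and Zhang \cite{XZ} under an admissibility condition, of which \eqref{adm} is a compressible analogue. Abidi and Zhang \cite{AZ} removed that condition, and Deng and Zhang \cite{DZ} obtained decay rates. For compressible non-resistive flows with isotropic viscosity there are results in $\R^2$ \cite{Hu,WW,Zhu}, on $\mathbb T^2$ \cite{WZhu,QSWX}, in a slab \cite{TW}, and on $\mathbb T^3$ under Diophantine or symmetry conditions \cite{WZhai,LLWX}. The early preprint \cite{Suen} announces a result in $\R^3$; the later papers \cite{GHPW,WZhai2} regard the problem as open, and we do not use it. The stability theorems in $\R^3$ of \cite{WZhai2,GHPW0} use magnetic diffusion in two directions, and that of \cite{GHPW} uses one. Without a magnetic field, $H^2$ stability under horizontal viscosity is proved for a heat-conducting gas in \cite{FHWW}.

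We also borrow several ideas. The inverse flow map is a standard Eulerian unknown in viscoelasticity \cite{LLZ}. Lyapunov functionals in Fourier variables go back to \cite{UKS}, and normal forms to \cite{Sh}. Pairing a decay rate $t^{-1}$ with slowly growing energies is familiar from quasilinear wave equations \cite{Li}. The total pressure serves as a good unknown in \cite{WZhu,QSWX}. Lemma \ref{cancel} below is a version of the nonlinear cancellation of \cite{GHPW}.

Constants may depend on $m$, $\lambda$, $\eta$ and $P$, but never on $t$ or $\mu$. We write $\les$ and $\simeq$ for inequalities up to such constants, and set $\jt=2+t$, $\jx=(1+|\xi|^2)^{1/2}$ and $D_t=\p_t+u\cdot\nabla$. The symbol $\cf(U)$ stands for any smooth function of $U$.

Section \ref{outline} describes the strategy. Sections \ref{nonres} and \ref{res} contain the a priori estimates for $\eta=0$ and $\eta>0$, and are independent of each other. The theorems are proved in Section \ref{proofs}.

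\section{Difficulties and outline of the approach}\label{outline}

This section is only a guide to the proofs. The first three steps concern Theorem \ref{thm1}.

\textbf{Step 1: Reduction to a decay estimate.}
If $\|U\|_{W^{2,\infty}}\les\ep\jt^{-1}$, the usual hyperbolic energy estimate bounds $\|U\|_{H^N}$ by $C\ep\jt^{C\ep}$. We may then lose derivatives in the decay estimates, provided the nonlinear terms decay with a power of $t$ to spare.

\textbf{Step 2: The displacement.}
With $\nu=\xi_1^2+\xi_2^2+\mu\xi_3^2$, the least damped modes behave like solutions of $z''+\nu z'+\xi_2^2z=0$. For $|\xi_2|\ll\nu$ their damping rate is only $\xi_2^2/\nu$, which gives the rate $t^{-1/2}$ for general data. Under \eqref{adm}, however, $b-\vro e_2\approx\p_2\phi$, where
\begin{equation}\label{phi}
\p_t\phi+u\cdot\nabla\phi=u,\qquad\phi|_{t=0}=\phi_0 .
\end{equation}
The derivative $\p_2$ supplies the missing factor $t^{-1/2}$.

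\textbf{Step 3: Normal form and vertical components.}
The terms $u_1\p_1\phi$ and $u_3\p_3\phi$ in \eqref{phi} decay too slowly for a direct estimate. The first disappears when $\phi$ is replaced by $\phi+\phi_1\p_1\phi$. For the second we show that, inside a product, $u_3$ may be replaced by $\p_3u_3=\dv u-\nabla_h\cdot u_h$ at the cost of a factor $\log t$. The same device applies to $b_3$.

\textbf{Step 4: The case $\eta>0$.}
Every function of $(\vro,b)$ is a function of $b$ plus a multiple of $q$. The first part is diffused in $x_1$, and the second is dissipated in all directions. After this splitting, the only terms of the $H^m$ estimate that cannot be bounded directly are $\int g\,\p_3^mb_k\,\p_3^mb_l$, with $k,l\le2$ and $g$ a component of $(\nabla_hu,\dv u)$. One family of cubic corrections to the energy removes them all.

\section{Global in time estimates without magnetic diffusion}\label{nonres}

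In this section $\eta=0$, $k=m+2$ and $N=k+2566$. Let $U\in C([0,T];H^N)$ solve \eqref{eq} with data as in Theorem \ref{thm1}, and let $\phi$ solve \eqref{phi}. Since $W^{N+2,1}$ is an algebra contained in $H^N$,
\begin{equation}\label{data}
\|(U_0,\phi_0)\|_{H^N\cap W^{N,1}}\les\ep .
\end{equation}
For $1\le p\le\infty$ and $j\ge2$ set
\[
[f]_{p,j}=\sup_{\xi_3}\big\|\jx^j\hat f(\cdot,\xi_3)\big\|_{L^p(\R^2)},
\]
and define the time-dependent norms
\begin{align*}
\|f\|_{\cB_j}&=\jt[f]_{1,j}+[f]_{\infty,j}+\jt^{1/2}[\nm f]_{\infty,j}+\jt[\nm\p_2f]_{\infty,j},\\
\|f\|_{\cA_j}&=\jt^{2/5}[f]_{1,j}+[\nm^2f]_{\infty,j}+\|\p_2f\|_{\cB_j},\\
\|f\|_{\cC_j}&=\jt[f]_{2,j}+\jt^{1/2}[f]_{\infty,j}+\jt[\nm f]_{\infty,j}.
\end{align*}
These norms are monotone in $|\hat f|$, and one derivative costs one unit of $j$. Put
\[
X_j(t)=\|\phi\|_{\cA_j}+\|U\|_{\cB_j}+\|(\nm u,\dv u,\nabla q)\|_{\cC_j}.
\]

\begin{prop}\label{prop1}
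There are $\delta_0>0$ and $C_0\ge1$, independent of $T$ and $\mu$, such that if $\ep\le\delta\le\delta_0$ and
\begin{equation}\label{boot}
X_k(t)\le\delta\quad\text{on }[0,T],
\end{equation}
then $X_k(t)\le C_0(\ep+\delta^2)$ and $\|U(t)\|_{H^N}\le C_0\ep\jt^{1/4}$ on $[0,T]$.
\end{prop}

We use the symbols
\[
\nu=\xi_1^2+\xi_2^2+\mu\xi_3^2,\qquad\sigma=\nu+|\xi_2|,
\]
and write $\Sigma$ for the Fourier multiplier with symbol $\sigma$. Note that $\sigma\les\jx\sqrt\nu$ and $\sigma(\xi+\xi')\le2\sigma(\xi)+2\sigma(\xi')$. The latter inequality also holds for $\nu$.

\subsection{Preparatory tools}

Integration in $\xi_3$ gives
\begin{equation}\label{emb}
\|f\|_{H^j}\les[f]_{2,j+1},\qquad\|f\|_{W^{j,\infty}}\les[f]_{1,j+2}.
\end{equation}

\begin{lemm}
Let $j\ge2$ and $1+\frac1p=\frac1{p_1}+\frac1{p_2}$. Set $[f]^*_{p,j}=[\p_3f]_{p,j+1}+\jt^{-1}[f]_{p,j}$. Then
\begin{align}
[fg]_{p,j}&\les[f]_{p_1,j}[g]_{p_2,j},\label{Y1}\\
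[fg]_{p,j}&\les\log\jt\,[f]^*_{p_1,j}[g]_{p_2,j},\label{Y2}\\
[\cf(U)g]_{p,j}&\les(1+\|U\|_{H^{j+2}})[g]_{p,j}\qquad\text{if $\|U\|_{L^\infty}$ is small}.\label{Y3}
\end{align}
\end{lemm}

\begin{proof}
We apply Young's inequality in $\xi_h$ to $\hat f*\hat g$. For \eqref{Y1}, use $\jx^j\les\langle\xi'\rangle^j+\langle\xi-\xi'\rangle^j$. The factor that does not receive the weight is integrable in its vertical frequency, since $j\ge2$.

Using instead $\jx^j\les\langle\xi'\rangle^j\langle\xi-\xi'\rangle^j$, we get
\[
[fg]_{p,j}\les[g]_{p_2,j}\int_\R\big\|\jx^j\hat f(\cdot,\xi_3)\big\|_{L^{p_1}}d\xi_3 .
\]
Bound the integrand by $[f]_{p_1,j}$ for $|\xi_3|\le\jt^{-1}$, and by $|\xi_3|^{-1}(1+\xi_3^2)^{-1/2}[\p_3f]_{p_1,j+1}$ elsewhere. This proves \eqref{Y2}. For $p_1=1$ the integral is also at most $C\|f\|_{H^{j+2}}$. Taking $f=\cf(U)-\cf(0)$ and using Moser's inequality gives \eqref{Y3}.
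\end{proof}

H\"older's inequality in $L^1\times L^\infty$ gives $[f]_{2,j}^2\le[f]_{1,j}[f]_{\infty,j}$ and $[\nm f]_{2,j}^2\le[f]_{1,j}[\nm^2f]_{\infty,j}$, and likewise with $\p_2$ in place of $\nm$. Hence
\begin{equation}\label{int}
\begin{gathered}
{}[\nm f]_{2,j}\les\jt^{-1/5}\|f\|_{\cA_j},\qquad[f]_{2,j}\les\jt^{-1/2}\|f\|_{\cB_j},\\
\|\p_2f\|_{\cC_j}\les\|f\|_{\cB_j},\qquad\|f\|_{\cA_j}\les\|f\|_{\cB_{j+2}},
\end{gathered}
\end{equation}
where the last bound is immediate from the definitions.

\begin{lemm}\label{prod}
Let $j\ge2$. Suppose that $a,\tilde a$ have norm at most $1$ in $\cA_{j+1}$, that $f,g$ have norm at most $1$ in $\cB_{j+1}$, and that $\|w\|_{\cC_{j+1}}\le1$. Then
\begin{align}
[f\,\nm g]_{\infty,j}+[fw]_{\infty,j}&\les\jt^{-3/2},\label{P1}\\
[a\,\nm w]_{\infty,j}+[w\,\nm a]_{\infty,j}&\les\jt^{-6/5},\label{P2}\\
[\Sigma(a\tilde af)]_{\infty,j}&\les\jt^{-13/10},\label{P3}\\
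\|af\|_{\cB_j}+\|a\tilde a\|_{\cA_j}&\les\jt^{-1/5}.\label{P4}
\end{align}
\end{lemm}

\begin{proof}
We omit the index $j$ and use \eqref{Y1} and \eqref{int}. The left side of \eqref{P1} is controlled by $[f]_1([\nm g]_\infty+[w]_\infty)$. That of \eqref{P2} is controlled by
\[
[a]_1[\nm w]_\infty+[w]_2[\nm a]_2\les\jt^{-7/5}+\jt^{-6/5}.
\]
In \eqref{P3} we move $\sigma$ onto one factor at a time. Since $[\Sigma a]_\infty\les1$ and $[\Sigma f]_\infty\les\jt^{-1/2}$, we obtain $\jt^{-2/5-1}+\jt^{-4/5-1/2}$.

For \eqref{P4}, we have $[af]_1\les\jt^{-7/5}$, $[af]_\infty\les\jt^{-2/5}$ and
\[
[\nm(af)]_\infty\les[\nm a]_2[f]_2+[a]_1[\nm f]_\infty\les\jt^{-7/10}.
\]
Next, $\nm\p_2(af)=\nm(f\p_2a)+\nm(a\p_2f)$, with $\p_2a$ bounded in $\cB_{j+1}$ and $\p_2f$ bounded in $\cC_{j+1}$. So $[\nm\p_2(af)]_\infty\les\jt^{-6/5}$ by \eqref{P1} and \eqref{P2}. This bounds $\|af\|_{\cB_j}$, and hence also $\|\p_2(a\tilde a)\|_{\cB_j}$. Finally $[a\tilde a]_1\les\jt^{-4/5}$, and moving $\nu$ onto one factor at a time gives $[\nm^2(a\tilde a)]_\infty\les\jt^{-2/5}$.
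\end{proof}

\subsection{High order estimates}

\begin{lemm}\label{high}
Under the assumptions of Proposition \ref{prop1}, with $\delta_0$ small,
\begin{equation}\label{highX}
\|U(t)\|_{H^N}\les\ep\jt^{1/4},\qquad X_{k+16}(t)\les\delta\jt^{1/40},\qquad\|U(t)\|_{H^{k+15}}\les\delta .
\end{equation}
\end{lemm}

\begin{proof}
For any $\eta\ge0$, the system has the form $\p_tU+\sum_iA_i(U)\p_iU=(0,\rho^{-1}\cL u,\eta\p_1^2b)$, and $A_0=\operatorname{diag}(P'(\rho)/\rho,\rho I,I)$ makes each $A_0A_i$ symmetric. Differentiate $\sum_{|\al|\le N}\int A_0\p^\al U\cdot\p^\al U$ in time. By Moser's commutator estimate, the first order terms and $\p_tA_0$ contribute at most $C\|U\|_{W^{1,\infty}}\|U\|_{H^N}^2$. The viscous term gives the dissipation $\|\nm u\|_{H^N}^2+\lambda\|\dv u\|_{H^N}^2$ and a commutator, for which
\[
\|[\p^\al,\rho^{-1}]\cL u\|_{L^2}\les\|\nabla\vro\|_{L^\infty}\|(\nm u,\dv u)\|_{H^N}+\|u\|_{W^{2,\infty}}\|\vro\|_{H^N}.
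\]
Thus, as long as $\|U\|_{L^\infty}$ is small,
\begin{equation}\label{crude}
\|U(t)\|_{H^N}\les\|U_0\|_{H^N}\exp\Big(C\int_0^t\big(\|U\|_{W^{2,\infty}}+\|U\|_{W^{2,\infty}}^2\big)ds\Big).
\end{equation}
Similarly,
\[
\frac d{dt}\|\phi\|_{H^N}\les\|\nabla u\|_{L^\infty}\|\phi\|_{H^N}+(1+\|\nabla\phi\|_{L^\infty})\|u\|_{H^N}.
\]
By \eqref{boot} and \eqref{emb}, $\|U\|_{W^{2,\infty}}\les\delta\jt^{-1}$ and $\|\nabla\phi\|_{L^\infty}\les\delta$. For small $\delta_0$ it follows that $\|U\|_{H^N}\les\ep\jt^{1/4}$ and $\|\phi\|_{H^N}\les\ep\jt^{3/2}$.

The linearized flow does not increase $\gamma|\hat\vro|^2+|\hat u|^2+|\hat b|^2$ at any frequency. The nonlinear terms of \eqref{eq}, including the nonlinear parts of $q$ and $\nabla q$, are bounded in $W^{N-2,1}$ by $C\|U\|_{H^N}^2$. Duhamel's formula and \eqref{data} therefore give the first bound in
\begin{equation}\label{fourier}
\jx^{N-2}(|\hat U|+|\hat q|)\les\ep\jt^{3/2},\qquad\jx^{N-2}|\hat\phi|\les\ep\jt^3 .
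\end{equation}
The second follows by integrating \eqref{phi} in time, since $\|u\cdot\nabla\phi\|_{W^{N-2,1}}\les\ep^2\jt^{7/4}$. Hence $X_{N-6}\les\ep\jt^4$. As $N-6-k=160\cdot16$, H\"older's inequality yields
\[
X_{k+16}\les X_k^{159/160}X_{N-6}^{1/160}\les\delta\jt^{1/40}.
\]
Finally, $\|U\|_{H^{k+15}}\les\jt^{-1/2}X_{k+16}$ by \eqref{emb} and \eqref{int}.
\end{proof}

\subsection{Reduction to a damped wave system}

Set $\beta=(1+\gamma)^{-1}\in(0,1)$ and $S=\operatorname{diag}(1,1-\beta,1)$. Define
\begin{gather*}
Q=q-\gamma\vro-b_2,\qquad\psi=b-\vro e_2,\qquad W=\phi+\phi_1\p_1\phi,\\
R=\nabla\Delta^{-1}\big(\beta q+\dv(SW)\big),\qquad Z=W-R,\qquad\tilde q=-\beta^{-1}\dv(SZ).
\end{gather*}
Here $Q=P(1+\vro)-P(1)-\gamma\vro+\frac12|b|^2$ is at least quadratic in $U$.

\begin{lemm}\label{reform}
We have
\begin{gather}
\psi=\p_2\phi+b\cdot\nabla\phi,\qquad\vro=\beta(q-Q-\psi_2),\qquad q=\tilde q+\p_2R_2,\label{id1}\\
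R=\nabla\Delta^{-1}(\dv\Phi+\beta Q),\qquad\Phi=\phi_1S\p_1\phi+\phi_3(\p_1\phi_1\,e_3-\p_3\phi_1\,e_1)-(1-\beta)\phi_2b.\label{id2}
\end{gather}
Moreover,
\begin{equation}\label{wave}
\p_tZ=u+N_Z,\qquad\p_tu-\cL u+S(\nabla\tilde q-\p_2^2Z)=N_u,
\end{equation}
where $N_Z=N_W-\nabla\Delta^{-1}(N_q+\dv(SN_W))$ and
\begin{align*}
N_u&=F_2+S\p_2G-\beta e_2\p_2Q,\qquad G=b\cdot\nabla\phi-\p_2(\phi_1\p_1\phi),\\
N_q&=\beta\big\{-u\cdot\nabla q-(\rho P'(\rho)+|B|^2-1-\gamma)\dv u+b\cdot\p_2u+B\cdot(b\cdot\nabla u)\big\},\\
N_W&=-u_2\p_2\phi-u_3\p_3\phi+\phi_1\p_1u-(u\cdot\nabla\phi_1)\p_1\phi-\phi_1\p_1(u\cdot\nabla\phi).
\end{align*}
\end{lemm}

\begin{proof}
The map $y=x-\phi$ satisfies $D_ty=0$. Hence $\det\nabla y$ solves the continuity equation, and $\nabla y_3\times\nabla y_1$ solves the induction equation. For given $u$ these are linear transport equations, so \eqref{adm} propagates:
\[
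\rho=\det\nabla y,\qquad B=\nabla y_3\times\nabla y_1 .
\]
Thus $B\cdot\nabla y=\rho e_2$, which is the first identity in \eqref{id1}. The second follows from $q-Q=(1+\gamma)\vro+\psi_2$. Since $\dv(SR)=\dv R-\beta\p_2R_2$ and $\dv R=\beta q+\dv(SW)$, the third follows as well.

The second components of the formulas for $B$ and $\psi$ read
\[
b_2=-\p_1\phi_1-\p_3\phi_3+\p_3(\phi_3\p_1\phi_1)-\p_1(\phi_3\p_3\phi_1),\qquad\vro=b_2-\p_2\phi_2-\dv(\phi_2b).
\]
Inserting them in $\beta q=(1-\beta)\vro+\beta b_2+\beta Q$ gives \eqref{id2}.

Equation \eqref{phi} gives $\p_tW=u+N_W$; the term $u_1\p_1\phi$ cancels. From
\[
D_tq=-(\rho P'(\rho)+|B|^2)\dv u+B\cdot(B\cdot\nabla u)
\]
we get $\beta\p_tq+\dv(Su)=N_q$. Therefore $\p_tR=\nabla\Delta^{-1}(N_q+\dv(SN_W))$, which proves the equation for $Z$. Finally, $b=S\psi+\beta(q-Q)e_2$ and $\psi=\p_2W+G$, so
\[
\nabla q-\p_2b=S(\nabla q-\p_2^2W)-S\p_2G+\beta e_2\p_2Q .
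\]
As $R$ is a gradient, $\nabla\p_2R_2=\p_2^2R$. Hence $\nabla q-\p_2^2W=\nabla\tilde q-\p_2^2Z$, which proves the equation for $u$.
\end{proof}

\subsection{Linear decay estimates}

In Fourier variables the linear part of \eqref{wave} is
\begin{equation}\label{ode}
z'=v,\qquad v'+Mv+Kz=0,\qquad M=\nu I+\lambda\,\xi\otimes\xi,\quad K=\xi_2^2S+\beta^{-1}S\xi\otimes S\xi .
\end{equation}
We may ignore the null set $\{\xi_2=0\}$. Set
\[
|(z,v)|_\xi=|v|+\sigma|z|+|S\xi\cdot z|,\qquad\theta=\frac{|\xi_2|}\sigma,\qquad\omega=\nu\theta^2,\qquad\tau=1+\nu t .
\]
Since $\xi_2^2\le\nu$, we have $\xi_2^2/(2\jx^2)\le\omega\le\min(\nu,1)$. Consequently, for each fixed $c>0$,
\begin{equation}\label{gain}
\theta e^{-c\omega t}\les\tau^{-1/2},\qquad|\xi_2|e^{-c\omega t}\les\jx\jt^{-1/2},\qquad\sqrt\nu\,\tau^{-1/2}\les\jx\jt^{-1/2}.
\end{equation}
The first bound uses $\theta^2\tau\le1+\omega t$.

\begin{lemm}\label{lin}
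There is $c>0$ such that, with $\Gamma=\tau^{-1/2}e^{-c\omega t}$, every solution of \eqref{ode} with $|(z,v)(0)|_\xi\le1$ satisfies
\begin{align}
\sigma|z|&\les\jx^8e^{-c\omega t},\label{L1}\\
|\xi_2||z|+|v|+|S\xi\cdot z|&\les\jx^8\,\Gamma,\label{L2}\\
\sqrt\nu\,|v|+|\xi\cdot v|+|\xi||S\xi\cdot z|&\les\jx^8\jt^{-1/2}\,\Gamma.\label{L3}
\end{align}
\end{lemm}

\begin{proof}
The constant $c$ may decrease from line to line. Since $|S\xi-\xi|\le|\xi_2|$,
\begin{equation}\label{K}
\langle Kz,z\rangle\simeq\xi_2^2|z|^2+|S\xi\cdot z|^2\simeq\xi_2^2|z|^2+|\xi\cdot z|^2\les\langle Mz,z\rangle .
\end{equation}

\textbf{A Lyapunov functional.}
Let
\[
L=|v|^2+\langle Kz,z\rangle+\nu\operatorname{Re}\langle v,z\rangle+\tfrac\nu2\langle Mz,z\rangle .
\]
As $M\ge\nu I$, we have $L\simeq|v|^2+\langle Kz,z\rangle+\nu\langle Mz,z\rangle$ and
\[
L'=-2\langle Mv,v\rangle+\nu|v|^2-\nu\langle Kz,z\rangle\le-\nu\big(|v|^2+\langle Kz,z\rangle\big).
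\]
By \eqref{K} and $\xi_2^2\le\nu$, we also have $\nu\langle Mz,z\rangle\les\nu^2\xi_2^{-2}\langle Kz,z\rangle$. Thus $L\les\theta^{-2}(|v|^2+\langle Kz,z\rangle)$ and $L'\le-c\omega L$. Since $L(0)\les\jx^2$,
\begin{equation}\label{L0}
|(z,v)|_\xi\les L^{1/2}\les\jx e^{-c\omega t}.
\end{equation}
This proves \eqref{L1}. By \eqref{gain} it also gives $|\xi_2||z|=\theta\sigma|z|\les\jx\Gamma$.

\textbf{The fast direction.}
Let $\Omega^2$ be the largest eigenvalue of $K$, with real unit eigenvector $\bn$. Write $\zeta=\bn\cdot z$, and let $\perp$ denote projection onto the orthogonal complement of $\bn$. By \eqref{K}, $\Omega^2\simeq M_0:=\bn\cdot M\bn\simeq|\xi|^2$. On the plane orthogonal to $S\xi$ we have $\langle Kz,z\rangle\le\xi_2^2|z|^2$, so by the min-max principle the other two eigenvalues are at most $\xi_2^2$. Hence
\begin{equation}\label{perp}
|Kz^\perp|\le\xi_2^2|z|,\qquad|\xi^\perp|\les|\xi_2|,
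\end{equation}
where the second bound is \eqref{K} applied to the vector $\xi^\perp$.

We need the following fact. Suppose that $\zeta'=\bn\cdot v$ and $v'+Mv+\Omega^2\zeta\bn=g$, where $M\ge\kappa I$, $0<\kappa\le1$ and $\bn\cdot M\bn\les\Omega^2$. Then $\cH=(|v|^2+\Omega^2|\zeta|^2)^{1/2}$ satisfies
\begin{equation}\label{osc}
\cH(t)\les e^{-c\kappa t}\cH(0)+\int_0^te^{-c\kappa(t-s)}|g(s)|\,ds .
\end{equation}
Indeed, $\kappa^2\les\Omega^2$, so $\frac12\cH^2+c_1\kappa\operatorname{Re}(\bar\zeta\,\bn\cdot v)\simeq\cH^2$ for small $c_1$. The derivative of this functional is
\[
-\langle Mv,v\rangle+c_1\kappa\big(|\bn\cdot v|^2-\Omega^2|\zeta|^2-\operatorname{Re}(\bar\zeta\,\bn\cdot Mv)\big)+O(|g|\cH).
\]
As $|\bn\cdot Mv|\les\Omega\langle Mv,v\rangle^{1/2}$, this is at most $-c\kappa\cH^2+C|g|\cH$, and \eqref{osc} follows. The same proof applies to scalar $v$, with $\bn=1$.

\textbf{Proof of \eqref{L2}.}
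We claim that
\begin{equation}\label{H}
\cH\les\jx^3\tau^{-1}e^{-c\omega t}.
\end{equation}
If $|\xi_2|\ge\nu$, then $\omega\ge\nu/4$, and \eqref{H} follows from \eqref{L0} and $\cH^2\les L$. If $|\xi_2|\le\nu$, apply \eqref{osc} with $\kappa=\min(\nu,1)\ge\omega$ and $g=-Kz^\perp$. Here $\cH(0)\les1$ and $|g|\le\sigma^2\theta^2|z|\les\jx\nu\theta^2e^{-c\omega s}$. So
\[
\cH\les e^{-c\kappa t}+\jx\frac\nu\kappa\theta^2e^{-c\omega t}.
\]
Now \eqref{H} follows from $\nu/\kappa\le\jx^2$ and \eqref{gain}. Since $|S\xi\cdot z|^2\les\langle Kz,z\rangle\le\cH^2+\xi_2^2|z|^2$, we obtain \eqref{L2}.

\textbf{Proof of \eqref{L3}.}
The $\bn$ component of \eqref{ode} is
\[
\zeta''+M_0\zeta'+\Omega^2\zeta=-\lambda(\bn\cdot\xi)(\xi^\perp\cdot v)=O(|\xi||\xi_2||v|).
\]
Apply the scalar form of \eqref{osc} to $\cH_1=(|\zeta'|^2+\Omega^2|\zeta|^2)^{1/2}$, now with $\kappa=\min(M_0,1)$. Then $\omega\le\kappa$ and $\nu\le|\xi|^2\les\jx^2\kappa$. Using \eqref{H} and $(1+\nu s)^{-1}\le\tau^{-1}(1+\nu(t-s))$, we find
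\[
|\xi|\cH_1\les|\xi|e^{-c\kappa t}+\jx^3\frac{|\xi|^2}\kappa\Big(1+\frac\nu\kappa\Big)|\xi_2|\tau^{-1}e^{-c\omega t}\les\jx^8\jt^{-1/2}\Gamma .
\]
By \eqref{perp}, $|\xi\cdot v|\les|\xi|\cH_1+|\xi_2||v|$. Next, $\xi\cdot S\xi=|\xi|^2-\beta\xi_2^2$ implies $\xi\cdot Kz=\beta^{-1}|\xi|^2S\xi\cdot z$. Hence
\[
|\xi||S\xi\cdot z|\les|Kz|\les|\xi|\cH_1+\xi_2^2|z| .
\]
The remaining terms $|\xi_2||v|\le\sqrt\nu|v|$ and $\xi_2^2|z|$ are bounded by \eqref{H}, $|\xi_2||z|\les\jx\Gamma$ and \eqref{gain}.
\end{proof}

Define
\[
Y(t)=\|Z\|_{\cA_k}+\|(u,\tilde q)\|_{\cB_k}+\|(\nm u,\dv u,\nabla\tilde q)\|_{\cC_k}.
\]

\begin{lemm}\label{duh}
The solution of \eqref{wave} satisfies
\[
Y(t)\les\ep+\sup_{0\le s\le t}\langle s\rangle^{11/10}\big[(N_u,N_q,\Sigma N_W)(s)\big]_{\infty,k+13}.
\]
\end{lemm}

\begin{proof}
We first show that, uniformly in $\xi_3$ and $\mu$,
\begin{equation}\label{kernel}
\int_{\R^2}\jx^{-4}\Gamma\,d\xi_h\les\jt^{-1},\qquad\int_{\R^2}\jx^{-4}\sigma^{-1}e^{-c\omega t}d\xi_h\les\jt^{-2/5}.
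\end{equation}
For the first integral we may assume $t\ge1$. Put $r^2=\xi_1^2+\mu\xi_3^2$. Where $|\xi_2|\ge\nu$ we have $\omega\ge|\xi_h|^2/4$, and where $r\le|\xi_2|\le\nu$ we have $\omega\ge1/8$. Both regions contribute $O(t^{-1})$. Elsewhere
\[
\Gamma\le(r\sqrt t)^{-1}e^{-ct\xi_2^2/(8r^2)},
\]
and the integral of this function in $\xi_2$ is $C/t$. The weight then makes the $\xi_1$ integral converge. For the second integral, use $e^{-c\omega t}\les(\omega\jt)^{-2/5}$ and $\sigma\ge\nu^{1/4}|\xi_2|^{3/4}$:
\[
\sigma^{-1}\omega^{-2/5}=\sigma^{-1/5}\nu^{-2/5}|\xi_2|^{-4/5}\le|\xi_1|^{-9/10}|\xi_2|^{-19/20}.
\]
This is integrable against $\jx^{-4}d\xi_h$, so \eqref{kernel} holds.

By \eqref{gain} we also have
\[
\Gamma\le1,\qquad\sqrt\nu\,\Gamma\les\jx\jt^{-1/2},\qquad\sqrt\nu|\xi_2|\Gamma\les\jx^2\jt^{-1}.
\]
Together with Lemma \ref{lin}, \eqref{kernel} and $\Gamma^2\le\Gamma$, these show that $Y\les1$ for any solution of the homogeneous system with $|(\hat Z,\hat u)(0)|_\xi\le\jx^{-k-12}$.

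Each summand of $Y$ is a time-independent norm multiplied by $\jt^a$ with $0\le a\le1$, and
\[
\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-11/10}ds\les\jt^{-a}.
\]
By Duhamel's formula it remains to bound the data and the forcing. By \eqref{data},
\[
|(\hat Z,\hat u)(0)|_\xi\les\jx^2(|\hat u|+|\hat W|+|\hat q|)(0)\les\ep\jx^{-k-12}.
\]
For the forcing, note that $\dv(SN_Z)=-N_q+\beta\p_2^2\Delta^{-1}(N_q+\dv(SN_W))$. As $\sigma\les\jx|\xi|$ and $\xi_2^2/|\xi|\le\sigma$, we get
\[
|(\hat N_Z,\hat N_u)|_\xi\les\jx\big(|\hat N_u|+|\hat N_q|+\sigma|\hat N_W|\big).\qedhere
\]
\end{proof}

\subsection{Nonlinear estimates}

We continue under the assumptions of Proposition \ref{prop1} and write $X=X_{k+16}(t)$. By \eqref{Y3} and \eqref{highX}, multiplication by $\cf(U)$ is bounded for $[\,\cdot\,]_{p,j}$ when $j\le k+13$.

\begin{lemm}\label{nonlin}
We have $[(N_u,N_q,\Sigma N_W)]_{\infty,k+13}\les\jt^{-6/5}\log\jt\,(X^2+X^3)$.
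\end{lemm}

\begin{proof}
Since $\p_3u_3=\dv u-\nabla_h\cdot u_h$ and $\p_3b_3=-\nabla_h\cdot b_h$, we have for $j\le k+14$
\begin{equation}\label{star}
[(u_3,b_3)]^*_{\infty,j}\les\jt^{-1/2}X,\qquad[u_3]^*_{2,j}+[(\nm u_3,\p_2b_3)]^*_{\infty,j}\les\jt^{-1}X .
\end{equation}
An omitted index below is $k+13$.

\textbf{The terms $F_2$, $N_q$ and $\nm Q$.}
Up to coefficients $\cf(U)$, these are sums of products of two kinds. In the first, a component of $U$ multiplies a component of $(\nm U,\dv u,\cL u,\nabla q)$. Such a product is $O(\jt^{-3/2}X^2)$ by \eqref{P1}. The second kind is $u_3\p_3U$ or $b_3\p_3U$. By \eqref{Y2} and \eqref{star} it is controlled by
\[
\log\jt\,[(u_3,b_3)]^*_\infty[\p_3U]_1\les\jt^{-3/2}\log\jt\,X^2 .
\]

\textbf{The term $\p_2G$.}
Write $G=b_h\cdot\nabla_h\phi-\p_2\phi_1\,\p_1\phi-\phi_1\p_1\p_2\phi+b_3\p_3\phi$. The first three terms are components of $f\nm a$ or $a\nm f$, with $a=\phi$ and $f\in\{b,\p_2\phi\}$. Now
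\[
\p_2(f\nm a)=\p_2f\,\nm a+f\,\nm\p_2a,\qquad\p_2(a\nm f)=\p_2a\,\nm f+a\,\nm\p_2f .
\]
Since $\p_2$ maps $\cA_j$ to $\cB_j$ and $\cB_j$ to $\cC_j$, these are $O(\jt^{-6/5}X^2)$ by \eqref{P1} and \eqref{P2}. For the last term,
\[
[\p_2(b_3\p_3\phi)]_\infty\les\log\jt\big([\p_2b_3]^*_\infty[\p_3\phi]_1+[b_3]^*_\infty[\p_2\p_3\phi]_1\big)\les\jt^{-7/5}\log\jt\,X^2 .
\]

\textbf{The term $\Sigma N_W$.}
The cubic terms contribute $O(\jt^{-13/10}X^3)$ by \eqref{P3}, as each factor carries at most two derivatives. For the quadratic terms we use $[\Sigma f]_{\infty,k+13}\les[\nm f]_{\infty,j}$ with $j=k+14$. Then \eqref{P1} applies to $\nm(u_2\p_2\phi)$, and \eqref{P2} applies to $\nm(\phi_1\p_1u)$. Finally, by \eqref{Y2}, \eqref{int} and \eqref{star},
\begin{align*}
[\nm(u_3\p_3\phi)]_{\infty,j}&\les\log\jt\big([\nm u_3]^*_{\infty,j}[\p_3\phi]_{1,j}+[u_3]^*_{2,j}[\nm\p_3\phi]_{2,j}\big)\\
&\les\jt^{-6/5}\log\jt\,X^2 .\qedhere
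\end{align*}
\end{proof}

\begin{lemm}\label{recover}
We have $X_k\les Y+\jt^{-1/5}X^2$.
\end{lemm}

\begin{proof}
By \eqref{P4} and the last bound in \eqref{int},
\[
\|(\Phi,\phi_1\p_1\phi)\|_{\cA_k}+\|b\cdot\nabla\phi\|_{\cB_k}\les\jt^{-1/5}X^2 .
\]
By \eqref{Y1} and \eqref{P1},
\[
\jt^2[Q]_{1,k}+\jt[Q]_{\infty,k+2}+\jt^{3/2}[\nm Q]_{\infty,k+1}\les X^2,
\]
so $\|Q\|_{\cB_k}\les\jt^{-1/2}X^2$. The function $|\xi|^{-1}\jx^{-2}$ is integrable in $\xi_h$, uniformly in $\xi_3$. Hence
\[
\|\nabla\Delta^{-1}Q\|_{\cA_k}\les\jt^{2/5}[Q]_{\infty,k+2}+[\nm Q]_{\infty,k}+\|Q\|_{\cB_k}\les\jt^{-1/2}X^2 .
\]
So \eqref{id2} gives $\|R\|_{\cA_k}\les\jt^{-1/5}X^2$. The same bound follows for $\|\p_2R\|_{\cB_k}$ and $\|\p_2^2R\|_{\cC_k}$.

We now estimate in turn $\phi=Z+R-\phi_1\p_1\phi$ in $\cA_k$, then $q=\tilde q+\p_2R_2$ in $\cB_k$, and $\nabla q=\nabla\tilde q+\p_2^2R$ in $\cC_k$. The identities \eqref{id1} then bound $\psi$, $\vro$ and $b=\psi+\vro e_2$ in $\cB_k$.
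\end{proof}

\subsection{Proof of Proposition \ref{prop1}}

Lemma \ref{high} gives the bound on $\|U\|_{H^N}$ and shows that $X\les\delta\jt^{1/40}$. Since $\frac65-\frac3{40}>\frac{11}{10}$, Lemmas \ref{duh} and \ref{nonlin} give $Y\les\ep+\delta^2$. Lemma \ref{recover} then gives $X_k\les\ep+\delta^2$. \qed

\section{Global in time estimates with diffusion in one direction}\label{res}

In this section $\eta>0$, $m\ge2$, and $U$ is a solution of \eqref{eq} that lies in every Sobolev space $H^n$. We write $\|\cdot\|$ for the $L^2$ norm and set
\[
\me_j=\|U\|_{H^j}^2,\qquad\md_j=\|(\nm u,\dv u,\p_1b)\|_{H^j}^2+\|(\p_2b,\nabla q)\|_{H^{j-1}}^2 .
\]

\begin{prop}\label{prop2}
There is $\delta>0$ such that, as long as $\me_2\le\delta^2$, a functional $\widetilde\me_m\simeq\me_m$ satisfies
\begin{equation}\label{diff}
\frac d{dt}\widetilde\me_m+c\,\md_m\le C(\me_2\md_m+\md_2\me_m).
\end{equation}
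\end{prop}

For $2\le j\le m$ put
\[
\sE_j=\me_j^{1/2},\qquad\sD_j=(\md_j+\md_2\me_j)^{1/2},\qquad\chi_j=(\sE_j\sD_j)^{1/2},\qquad\sR=\sE_2\sD_m+\sD_2\sE_m .
\]
Note that $\sR\les\sD_m$. If $j=2+\vartheta(m-2)$, interpolation gives $\sE_j\les\sE_2^{1-\vartheta}\sE_m^\vartheta$, and likewise for $\sD_j$. So for $2\le i,j\le m$ with $i+j\le m+2$ we have $\sD_i\sE_j\les\sR$ and $\sD_i\sD_j\les\sD_2\sD_m$. It follows that
\begin{equation}\label{levels}
\chi_i\chi_j\les\sR,\qquad\sD_i\chi_j\chi_m=(\sD_i\sE_j)^{1/2}(\sD_i\sD_j\sE_m)^{1/2}\sD_m^{1/2}\les\sR\sD_m .
\end{equation}
We call a quantity \emph{negligible} if it is $O(\sR\sD_m)$.

\subsection{Preparatory tools}

\begin{lemm}\label{aniso}
Let any one of the norms $\|\cdot\|_{(1)},\|\cdot\|_{(2)},\|\cdot\|_{(3)}$ be that of $H^1$, and let the other two be that of $L^2$. Then
\begin{align}
\int|f_1f_2f_3|&\les\|f_1\|_{(1)}\|f_2\|_{(2)}^{1/2}\|\p_1f_2\|_{(2)}^{1/2}\|f_3\|_{(3)}^{1/2}\|\p_2f_3\|_{(3)}^{1/2},\label{A1}\\
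\int|f_1f_2f_3|&\les\|f_1\|_{(1)}\|f_2\|_{(2)}\|f_3\|_{(3)}^{1/2}\|\nabla_hf_3\|_{(3)}^{1/2}.\label{A2}
\end{align}
Moreover,
\begin{equation}\label{A3}
\|f\|_{L^\infty}^2\les\|f\|_{H^1}\|\nabla_hf\|_{H^1},\qquad\|\p_1f\|_{L^\infty_{x_2,x_3}L^2_{x_1}}\les\|\nabla^2f\| .
\end{equation}
\end{lemm}

\begin{proof}
Both parts of \eqref{A3} follow from the Cauchy--Schwarz inequality in Fourier variables. For the first, use $\int|\xi|^{-2}(1+|\xi_h|^2/\Lambda^2)^{-1}d\xi=C\Lambda$ and optimize in $\Lambda$. For the second, use $\int\xi_1^2|\xi|^{-4}d\xi_2d\xi_3=\pi$.

On a horizontal plane, \eqref{A1} holds with $L^2(\R^2)$ norms by H\"older's inequality and $\|f\|_{L^\infty(\R)}^2\le2\|f\|_{L^2}\|f'\|_{L^2}$, as in \cite{CW}. Integrate in $x_3$, and use $H^1(\R)\subset L^\infty(\R)$ on the chosen factor.

If the $H^1$ norm is on $f_3$, then \eqref{A2} follows from \eqref{A3}. Otherwise it follows from the trace embedding $H^1\subset L^\infty_{x_3}L^4_{x_h}$ and from $\|f_3\|_{L^2_{x_3}L^4_{x_h}}^2\les\|f_3\|\|\nabla_hf_3\|$.
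\end{proof}

A \emph{state function} is a smooth scalar function $s$ of $(\vro,b)$ that vanishes at the origin. Since $\gamma>0$, the map $(\vro,b)\mapsto(q,b)$ is a local diffeomorphism. We can therefore write
\[
s=s^\flat+s^\sharp,\qquad s^\flat=h_1(b),\quad h_1(0)=0,\qquad s^\sharp=q\,h_2(q,b),
\]
with $h_1,h_2$ smooth.

\begin{lemm}\label{state}
Let $2\le j\le m$ and $v\in\{u,b\}$. Let $s$ be a state function, and let $f$ be a state function or a component of $u$. Then
\begin{gather}
\|(s^\flat,s^\sharp)\|_{H^j}\les\sE_j,\qquad\|\p_1s^\flat\|_{H^j}+\|(\p_2s^\flat,\nabla s^\sharp)\|_{H^{j-1}}\les\sD_j,\label{S1}\\
\|(v\cdot\nabla f,F_2)\|_{H^{j-1}}\les\sE_2\sD_j+\sD_2\sE_j,\qquad\|(D_tf,\p_tf,B\cdot\nabla f)\|_{H^{j-1}}\les\sD_j.\label{S2}
\end{gather}
If $\tilde s$ is another state function, $0\le i\le m$, and $\p^i$ denotes any derivative of order $i$, then
\begin{equation}\label{S3}
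\|f\,\p^ms^\flat\|+\|\nabla u\,\p^ms^\flat\|+\|\p^i\tilde s^\flat\,\p^{m-i}s^\flat\|\les\sR .
\end{equation}
\end{lemm}

\begin{proof}
Moser's inequalities bound $\|(s^\flat,s^\sharp)\|_{H^j}$ and $\|\p_1s^\flat\|_{H^j}$. The product estimate in $L^\infty\times L^2$ and $L^6\times L^3$, together with $\|g\|_{L^6}\les\|\nabla g\|$ and $\|g\|_{L^\infty}\les\|\nabla g\|_{H^1}$, gives
\begin{equation}\label{tame}
\|g_1g_2\|_{H^{j-1}}\les\|\nabla g_1\|_{H^1}\|g_2\|_{H^{j-1}}+\|\nabla g_1\|_{H^{j-1}}\|g_2\|_{H^1}\qquad(g_1\in H^j).
\end{equation}
Apply this to $\p_2s^\flat=h_1'(b)\p_2b$ and to $\nabla s^\sharp=h_2\nabla q+q\nabla h_2$. Here we split off the constant part of each coefficient, and take $g_1=q$ in the last product. This proves \eqref{S1}.

Next, $\|(\nabla v_3,\nabla_hf)\|_{H^{j-1}}\les\sD_j$, because $\p_3v_3=\dv v-\nabla_h\cdot v_h$. Applying \eqref{tame} to $v_h\cdot\nabla_hf+v_3\p_3f$ bounds $v\cdot\nabla f$. The other bounds in \eqref{S2} follow from this, \eqref{tame} and the equations.

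By \eqref{A1} and duality, the first two terms of \eqref{S3} are $O(\chi_2\chi_m)$. This also covers the third term for $i=0,m$. For $0<i<m$ that term is $O(\chi_{i+1}\chi_{m-i+1})$. Now use \eqref{levels}.
\end{proof}

\begin{lemm}\label{tri}
Let $i+j=m$ with $1\le j\le m$. Let each of $f_1,f_2$ be a state function or a component of $u$, and set
\[
I=\int\cf(U)\,\p^ig\,\p^jf_1\,\p^mf_2 .
\]
\begin{enumerate}
\item[(a)] If $\|g\|_{H^{l-1}}\les\sD_l$ for $2\le l\le m$, and $f_1$ or $f_2$ is a component of $u$, then $I$ is negligible.
\item[(b)] If $g$ is a component of $(\nabla_hu,\dv u)$ and $f_1,f_2$ are state functions, then, up to a negligible term, $I$ is $\cf(0)$ times a constant-coefficient combination of
\[
I_{kl}(g)=\int g\,\p_3^mb_k\,\p_3^mb_l,\qquad k,l\in\{1,2\}.
\]
\end{enumerate}
\end{lemm}

\begin{proof}
(a) In Lemma \ref{aniso}, put the $H^1$ norm on $\p^ig$ if $j\ge2$, and on $\p^jf_1$ if $j=1$. One of $f_1,f_2$ is a component of $u$. If the other is a state function, split it as $s^\flat+s^\sharp$. When the other factor comes from $u$ or $s^\flat$, use \eqref{A1} with $\p_2$ on the velocity factor and $\p_1$ on the other one. When it comes from $s^\sharp$, use \eqref{A2} with $\nabla_h$ on the velocity factor, noting that $\|\nabla s^\sharp\|_{H^{l-1}}\les\chi_l$ by \eqref{S1}. In all cases $|I|\les\sD_{i+2}\chi_j\chi_m$ if $j\ge2$, and $|I|\les\sD_m\chi_2\chi_m$ if $j=1$. Now use \eqref{levels}.

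(b) Here $\|g\|_{H^l}\les\sD_l$. If $j<m$, put the $H^1$ norm on $\p^ig$. Use \eqref{A1} for $f_2^\flat$, with $\p_2$ on $\p^jf_1$, and use \eqref{A2} for $f_2^\sharp$, with $\nabla_h$ on $\p^jf_1$. This gives $|I|\les\sD_{i+1}\chi_{j+1}\chi_m$, which is negligible.

Let $j=m$. Since $\|g\|_{L^\infty}\sE_m\les\sR$, we may change either top order factor by a term that is $O(\sD_m)$ in $L^2$. This removes $\p^ms^\sharp$. Write $s^\flat=\ell\cdot b+\sum_nb_n\tilde h_n(b)$, with $\ell$ constant and $\tilde h_n(0)=0$. By \eqref{S3}, both $\p^m(b_n\tilde h_n(b))$ and $(\cf(U)-\cf(0))\p^mb$ are $O(\sR)$ in $L^2$, so they can be removed too. Finally, $\|\p^mb_n\|\les\sD_m$ if $n=3$ or if $\p^m$ contains a horizontal derivative.
\end{proof}

\subsection{Highest order derivative estimates}

Let $p=P(\rho)-P(1)$ and $a=\rho P'(\rho)$. For $|\al|=m$ write $f^\al=\p^\al f$. Differentiating \eqref{mhd} gives
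\begin{equation}\label{top}
\begin{aligned}
D_tp^\al+a\dv u^\al&=C_p,\\
\rho D_tu^\al-\cL u^\al+\nabla q^\al-B\cdot\nabla b^\al&=C_u,\\
D_tb^\al-\eta\p_1^2b^\al-B\cdot\nabla u^\al+B\dv u^\al&=C_b,
\end{aligned}
\end{equation}
where
\begin{align*}
C_p&=-[\p^\al,u\cdot\nabla]p-[\p^\al,a-\gamma]\dv u,\\
C_u&=-\rho[\p^\al,u\cdot\nabla]u-[\p^\al,\vro]D_tu+[\p^\al,b\cdot\nabla]b,\\
C_b&=-[\p^\al,u\cdot\nabla]b+[\p^\al,b\cdot\nabla]u-[\p^\al,b]\dv u .
\end{align*}
Each $[\p^\al,v\cdot\nabla]f$ is a sum of terms $\p^i(\nabla_hf)\,\p^jv_h$ and $\p^i(\nabla v_3)\,\p^jf$ with $i+j=m$ and $j\ge1$. Each $[\p^\al,s]g$ is a sum of terms $\p^ig\,\p^js$ with the same ranges. The components of $\nabla u_3$ are combinations of those of $(\nabla_hu,\dv u)$. In view of Lemma \ref{state}, we obtain:
\begin{itemize}
\item[$(*)$] All terms of $\int\cf(U)\,C_u\,\p^mu$ fall under Lemma \ref{tri}(a). For a state function $s$, all terms of $\int\cf(U)\,C_p\,\p^ms$ and $\int\cf(U)\,C_b\,\p^ms$ fall under Lemma \ref{tri}(a) or (b).
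\end{itemize}

\begin{lemm}\label{cancel}
For each integral $I_{kl}(g)$ in Lemma \ref{tri}(b) there is a functional $J$ with $|J|\les\sE_2\me_m$ such that $I_{kl}(g)-\frac d{dt}J$ is negligible.
\end{lemm}

\begin{proof}
Let $\al=(0,0,m)$. If $g=\p_1u_n$, integration by parts and \eqref{S3} give $|I_{kl}(g)|\les\|ub^\al\|\sD_m\les\sR\sD_m$, and we take $J=0$. For the other choices of $g$ we use
\[
\dv u=-D_t\log\rho,\qquad\p_2u_n=D_t(b_n-\delta_{n2}\log\rho)-\eta\p_1^2b_n-b\cdot\nabla u_n+b_n\dv u .
\]
The last three terms give negligible contributions, because
\[
\Big|\int\p_1^2b_n\,b_k^\al b_l^\al\Big|\les\|\p_1b\|_{L^\infty}\sE_m\sD_m,\qquad\int|b||\nabla u||b^\al|^2\les\|b\,b^\al\|\|\nabla u\,b^\al\|\les\sR^2 .
\]
So it suffices to treat $\int D_tw\,b_k^\al b_l^\al$ for a state function $w$. Following the idea of \cite{GHPW}, set
\[
J=\int w\,(b_k^\al b_l^\al+\rho u_k^\al u_l^\al),\qquad T_{kl}=\int w\,(b_l^\al D_tb_k^\al+\rho u_k^\al D_tu_l^\al).
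\]
Then
\[
\frac{dJ}{dt}=\int D_tw\,b_k^\al b_l^\al+\int\rho D_tw\,u_k^\al u_l^\al+\int w\dv u\,b_k^\al b_l^\al+T_{kl}+T_{lk}.
\]
The second and third integrals are negligible by Lemma \ref{tri}, \eqref{S2} and $w(0)=0$. We insert \eqref{top} in $T_{kl}$ and examine the resulting terms; $T_{lk}$ is handled in the same way.

\textbf{Commutators.} These are negligible by $(*)$, since $w(0)=0$.

\textbf{Magnetic terms.} As $\dv B=0$,
\[
\int w\,(b_l^\al B\cdot\nabla u_k^\al+u_k^\al B\cdot\nabla b_l^\al)=-\int(B\cdot\nabla w)\,u_k^\al b_l^\al,
\]
which is negligible by Lemma \ref{tri}(a). Also $|\int wb_l^\al B_k\dv u^\al|\les\|wb^\al\|\sD_m\les\sR\sD_m$.

\textbf{Magnetic diffusion.} After integration by parts this term is controlled by $\sD_m\|\p_1(wb^\al)\|$. By \eqref{A3} and \eqref{S1},
\[
\|\p_1(wb^\al)\|\les\sE_2\sD_m+\|\p_1w^\flat\|_{L^\infty}\sE_m+\|\nabla^2w^\sharp\|\,\|b^\al\|_{L^2_{x_2,x_3}L^\infty_{x_1}}\les\sR+\chi_2\chi_m\les\sR .
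\]

\textbf{Viscosity and pressure.} Since $l\le2$ and $\|q^\al\|\le\sD_m$, integration by parts gives
\[
\Big|\int wu_k^\al(\cL u^\al-\nabla q^\al)_l\Big|\les\sD_m\|\nm(wu^\al)\| .
\]
By \eqref{A2} and Sobolev's inequality,
\[
\|\nm(wu^\al)\|\les\sE_2\sD_m+\|\nabla_hw\|_{H^1}\chi_m+\|\p_3w\|_{L^3}\sqrt\mu\,\|\nabla u^\al\|\les\sR,
\]
because $\|\nabla_hw\|_{H^1}\les\chi_2$ and $\sqrt\mu\|\nabla u^\al\|\le\|\nm u^\al\|$.
\end{proof}

Let $\mathcal V=\|(\nm u,\dv u,\p_1b)\|_{H^m}^2$.

\begin{lemm}\label{energy}
For small $\delta$ there is $\mathcal F\simeq\me_m$ such that $\frac d{dt}\mathcal F+c\,\mathcal V\les\sR\sD_m$.
\end{lemm}

\begin{proof}
With $\Pi(\rho)=\rho\int_1^\rho(P(r)-P(1))r^{-2}dr\simeq\vro^2$, the physical energy identity reads
\[
\frac d{dt}\int\Big(\Pi(\rho)+\tfrac12\rho|u|^2+\tfrac12|b|^2\Big)+\|\nm u\|^2+\lambda\|\dv u\|^2+\eta\|\p_1b\|^2=0 .
\]
Testing \eqref{top} with $(p^\al/a,u^\al,b^\al)$ gives
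\begin{align*}
&\frac12\frac d{dt}\int\Big(\frac{|p^\al|^2}a+\rho|u^\al|^2+|b^\al|^2\Big)+\|\nm u^\al\|^2+\lambda\|\dv u^\al\|^2+\eta\|\p_1b^\al\|^2\\
&\quad=\int(q^\al-p^\al-B\cdot b^\al)\dv u^\al+\int\dv u\,\big(\cf(U)|p^\al|^2+\tfrac12|b^\al|^2\big)\\
&\qquad+\int\Big(\frac{C_pp^\al}a+C_u\cdot u^\al+C_b\cdot b^\al\Big).
\end{align*}
The function $q^\al-p^\al-B\cdot b^\al$ is a sum of terms $\p^ib\cdot\p^{m-i}b$. So the first integral on the right is negligible by \eqref{S3}. By $(*)$ and Lemmas \ref{tri} and \ref{cancel}, the rest is a negligible term plus the time derivative of a functional of size $O(\delta\me_m)$. Move this derivative to the left, sum over $|\al|=m$, and add the physical energy identity. This defines $\mathcal F$. We have $\mathcal F\simeq\me_m$ because $\|p\|_{H^m}\simeq\|\vro\|_{H^m}$ and $\delta$ is small.
\end{proof}

\subsection{Enhanced dissipation and proof of Proposition \ref{prop2}}

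Let $\Theta=\nabla q-\p_2b$, and let $(\cdot\,,\cdot)$ be the inner product of $H^{m-1}$. Since $\dv b=0$, the two parts of $\Theta$ are orthogonal. Thus $\md_m=\mathcal V+\|\Theta\|_{H^{m-1}}^2$. By \eqref{eq} and \eqref{S2},
\[
\frac d{dt}(u,\Theta)+\|\Theta\|_{H^{m-1}}^2=(\cL u+F_2,\Theta)-(\dv u,\p_tq)+(\p_2u,\p_tb)\les(\mathcal V^{1/2}+\sR)\sD_m .
\]
For small $\kappa>0$, the functional $\widetilde\me_m=\mathcal F+\kappa(u,\Theta)$ is equivalent to $\me_m$. By Lemma \ref{energy} and Young's inequality,
\[
\frac d{dt}\widetilde\me_m+\frac c2\mathcal V+\kappa\|\Theta\|_{H^{m-1}}^2\le C\kappa^2\sD_m^2+C\kappa^{-2}\sR^2 .
\]
Now $\sD_m^2=\md_m+\md_2\me_m$ and $\sR^2\les\me_2\md_m+\md_2\me_m$. Fixing $\kappa$ small gives \eqref{diff}. \qed

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{proofs}

We use the standard local theory. Let $n\ge4$ and $U_0\in H^n$, with $\dv b_0=0$ and $\|U_0\|_{L^\infty}$ small. Then \eqref{eq} has a unique maximal solution in $C([0,T_*);H^n)$, and it continues as long as $\|U\|_{L^\infty}$ stays small and $\|U\|_{H^n}$ stays bounded. This is the Friedrichs construction for symmetric hyperbolic systems \cite[Chapter 2]{Ma}, with the dissipative terms estimated as in the proof of \eqref{crude}. That estimate holds for every $\eta\ge0$ and with any $n\ge4$ in place of $N$.

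\begin{proof}[Proof of Theorem \ref{thm1}]
We may assume $\ep>0$. Take $k$ and $N$ as in Section \ref{nonres}, and let $U$ be the maximal $H^N$ solution. The argument for \eqref{fourier} shows that $\jx^{N-2}(\hat U,\hat q,\hat\phi)$ is bounded on compact time intervals. By the equations, $\jx^{N-4}(\hat U,\hat q,\hat\phi)$ is then continuous in time with values in $L^\infty$. Hence $X_k$ is continuous.

By \eqref{data}, after enlarging $C_0$ we have $X_k(0)\le C_0\ep$. Put $\delta=4C_0\ep$, and take $\ep_0$ so small that $\delta\le\delta_0$ and $\delta^2\le\ep$. Proposition \ref{prop1} improves the bound $X_k\le\delta$ to $X_k\le\delta/2$. By continuity, $X_k\le\delta/2$ and $\|U\|_{H^N}\les\ep\jt^{1/4}$ on $[0,T_*)$. Therefore $T_*=\infty$.

Since $k=m+2$, the estimates \eqref{decay} follow from \eqref{emb}, \eqref{int} and
\[
[\p_1U]_{2,m+1}^2\le[U]_{1,m+2}[\nm U]_{\infty,m+1}\les\ep^2\jt^{-3/2}.
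\]
Squaring \eqref{decay} and integrating the derivative bounds in time gives \eqref{source}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Suppose first that $U_0$ lies in every $H^n$. Proposition \ref{prop2} at order $2$ and a continuity argument give $\me_2(t)+\int_0^t\md_2\les\me_2(0)$. At the orders $j=4$ and $j=m$ we absorb $\me_2\md_j$ in \eqref{diff}. Gr\"onwall's inequality then gives
\[
\me_j(t)+\int_0^t\md_j\,ds\les\me_j(0).
\]
The bound for $j=4$ and \eqref{crude} show that the solution is global and stays in every $H^n$. By \eqref{S1}, $\|\nabla_h\vro\|_{H^{j-1}}^2\les\md_j+\md_2\me_j$. So \eqref{est2} holds.

For general $U_0$, mollify the data; this does not increase their Sobolev norms. The resulting solutions are bounded in $L^\infty_tH^m$, and their time derivatives are bounded in $L^2_tH^{m-1}$ by \eqref{S2}. By the Aubin--Lions lemma, a subsequence converges locally uniformly and in $C_{\rm loc}([0,\infty);H^1_{\rm loc})$. The limit solves \eqref{eq} and lies in the stated class. It satisfies \eqref{est2} by weak lower semicontinuity.

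For uniqueness, let $\bar U$ be a second solution, with material derivative $\bar D_t$, and mark differences by a dot. Then $|\dot q|\les|\dot U|$ and
\begin{align*}
D_t\dot\vro+\rho\dv\dot u&=-\dot u\cdot\nabla\bar\vro-\dot\vro\dv\bar u,\\
\rho D_t\dot u-\cL\dot u+\nabla\dot q-B\cdot\nabla\dot b&=-\dot\vro\,\bar D_t\bar u-\rho\,\dot u\cdot\nabla\bar u+\dot b\cdot\nabla\bar b,\\
D_t\dot b-\eta\p_1^2\dot b-B\cdot\nabla\dot u+B\dv\dot u&=-\dot u\cdot\nabla\bar b+\dot b\cdot\nabla\bar u-\dot b\dv\bar u .
\end{align*}
Let $y=\int(|\dot\vro|^2+\rho|\dot u|^2+|\dot b|^2)$. In the energy estimate the terms with $B\cdot\nabla$ cancel, and those with $\dv\dot u$ are absorbed by the viscosity. By \eqref{A2},
\[
y'+\|\nabla_h\dot u\|^2\les\big(1+\|(\nabla u,\nabla\bar u)\|_{L^\infty}\big)y+\|(\nabla\bar U,\bar D_t\bar u)\|_{H^1}\,y^{3/4}\|\nabla_h\dot u\|^{1/2}.
\]
By \eqref{est2}, \eqref{A3} and \eqref{S2}, both coefficients are locally square integrable in time. The inequalities of Young and Gr\"onwall give $y\equiv0$.
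\end{proof}

\begin{thebibliography}{99}
\bibitem{AZ} H. Abidi, P. Zhang, On the global solution of a 3-D MHD system with initial data near equilibrium, Comm. Pure Appl. Math. 70 (2017).
\bibitem{CW} C. Cao, J. Wu, Global regularity for the 2D MHD equations with mixed partial dissipation and magnetic diffusion, Adv. Math. 226 (2011).
\bibitem{DZ} W. Deng, P. Zhang, Large time behavior of solutions to 3-D MHD system with initial data near equilibrium, Arch. Ration. Mech. Anal. 230 (2018).
\bibitem{FHWW} Z. Feng, G. Hong, Y. Wang, J. Wu, Global stability and nonlinear asymptotics for the three-dimensional compressible Navier--Stokes--Fourier system with horizontal shear viscosity, arXiv:2611.24332.
\bibitem{GHPW0} J. Gao, X. Hu, L. Peng, J. Wu, Global uniform regularity for the 3D compressible MHD equations near a background magnetic field, arXiv:2605.10506.
\bibitem{GHPW} J. Gao, X. Hu, L. Peng, J. Wu, Nonlinear stability of a background magnetic field for the 3D compressible MHD equations with anisotropic dissipation, arXiv:2607.06910.
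\bibitem{Hu} X. Hu, Global existence for two dimensional compressible magnetohydrodynamic flows with zero magnetic diffusivity, preprint (2014).
\bibitem{LLWX} L.-A. Li, Q. Li, J. Wu, X. Xu, Global stability of 3D compressible non-resistive MHD: hidden damping and rational background fields, arXiv:2609.14244.
\bibitem{LLZ} F. Lin, C. Liu, P. Zhang, On hydrodynamics of viscoelastic fluids, Comm. Pure Appl. Math. 58 (2005).
\bibitem{LXZ} F. Lin, L. Xu, P. Zhang, Global small solutions of 2-D incompressible MHD system, J. Differential Equations 259 (2015).
\bibitem{Li} H. Lindblad, Global solutions of quasilinear wave equations, Amer. J. Math. 130 (2008).
\bibitem{Ma} A. Majda, Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables, Springer, 1984.
\bibitem{QSWX} L. Qiao, J. Sun, J. Wu, F. Xu, Global well-posedness for the 2D full compressible viscous non-resistive magnetohydrodynamic system, arXiv:2611.25743.
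\bibitem{Sh} J. Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, Comm. Pure Appl. Math. 38 (1985).
\bibitem{Suen} A. Suen, Global solutions of the equations of 3D compressible magnetohydrodynamics with zero resistivity, arXiv:1202.4081.
\bibitem{TW} Z. Tan, Y. Wang, Global well-posedness of an initial-boundary value problem for viscous non-resistive MHD systems, SIAM J. Math. Anal. 50 (2018).
\bibitem{UKS} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of solutions to the linearized equations of electro-magneto-fluid dynamics, Japan J. Appl. Math. 1 (1984).
\bibitem{WW} J. Wu, Y. Wu, Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion, Adv. Math. 310 (2017).
\bibitem{WZhai} J. Wu, X. Zhai, Global small solutions to the 3D compressible viscous non-resistive MHD system, Math. Models Methods Appl. Sci. 33 (2023).
\bibitem{WZhai2} J. Wu, X. Zhai, Global solutions to 3D compressible MHD equations with partial magnetic diffusion, arXiv:2505.04351.
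\bibitem{WZhu} J. Wu, Y. Zhu, Global well-posedness for 2D non-resistive compressible MHD system in periodic domain, J. Funct. Anal. 283 (2022).
\bibitem{XZ} L. Xu, P. Zhang, Global small solutions to three-dimensional incompressible magnetohydrodynamical system, SIAM J. Math. Anal. 47 (2015).
\bibitem{Zhu} Y. Zhu, Global well-posedness of 2D non-resistive compressible MHD system, arXiv:2605.22741.
\end{thebibliography}
\end{document}
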